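\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nb}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{prob}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypo}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Tight Dynamic Range Mode and Minority Lower Bounds\\ from One Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin and Xu [STOC'22] determined the combinatorial complexity of \emph{Dynamic Range Mode} and \emph{Dynamic Range Minority}. Under the combinatorial $4$-Clique hypothesis, neither problem can be solved in $O(n^{2/3-\eps})$ amortized time per operation, whatever polynomial time is spent on pre-processing. Their reduction cuts into two families of specially ordered permutations, and it is rebuilt for minority queries.

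We give a simpler proof of this theorem. Our array consists of equally long blocks, all defined by one formula, and every query spans whole blocks. A telescoping sum shows that a mode and a minority of the queried range each reveal the missing vertex of a $4$-clique, so one instance proves both lower bounds. The proof uses no outside results.

We also give short versions of the proofs of Jin and Xu's two other headline bounds, for \emph{Subgraph Connectivity} and \emph{Skyline Points Counting}.
\end{abstract}

\section{Introduction}

A dynamic data structure answers queries about an input that keeps changing. For many natural problems, every known data structure spends polynomial time per operation, far above what we can prove to be necessary. Fine-grained complexity explains such running times by reductions from problems that are conjectured to be hard~\cite{Pat10,AW14,HKNS15}. Jin and Xu~\cite{JX22} obtained a collection of tight bounds of this kind from the following two hypotheses.

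\paragraph{Combinatorial $4$-Clique hypothesis.}
As usual, \emph{combinatorial} is an informal term for algorithms that avoid fast matrix multiplication and similar algebraic methods. No such algorithm is known to find a $4$-clique polynomially faster than exhaustive search.

\begin{hypo}[Combinatorial $4$-Clique]
\label{hypo:clique}
For every $\eps>0$, no combinatorial algorithm decides in $O(N^{4-\eps})$ time whether an $N$-vertex graph contains a $4$-clique.
\end{hypo}

\paragraph{OuMv$_k$ hypothesis.}
An instance of OuMv$_k$ consists of a set $M\subseteq[N]^k$, where $[N]=\{1,\dots,N\}$, and a stream of queries. A query names $U_1,\dots,U_k\subseteq[N]$ and asks whether $M$ meets $U_1\times\dots\times U_k$. It must be answered before the next query arrives.

\begin{hypo}[OuMv$_k$~\cite{JX22}]
\label{hypo:oumv}
For every $\eps>0$, no algorithm pre-processes $M$ and answers $N$ queries within a total of $O(N^{k+1-\eps})$ time.
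\end{hypo}

\subsection{Our Contributions}

\paragraph{Dynamic Range Mode.}
A \emph{mode} of a subarray is a most frequent value in it, and a \emph{minority} is a least frequent value among those that occur in it. On a changing array of length $n$, both can be found combinatorially in $n^{2/3}\poly\log n$ time per operation~\cite{CDLMW14,EHMS18}, using randomization in the case of minorities. The leading result of Jin and Xu shows that the exponent is optimal. Our purpose is to give a simpler proof of it.

\begin{restatable}{theorem}{modeThm}
\label{thm:mode}
Let $\eps>0$. Under Hypothesis~\ref{hypo:clique}, neither Dynamic Range Mode nor Dynamic Range Minority has a combinatorial data structure that, after $\poly(n)$ pre-processing time, performs updates and queries in $O(n^{2/3-\eps})$ amortized time.
\end{restatable}

The proof in~\cite[Theorem~1.5]{JX22} is the simplest one we know of in the literature. It tests whether vertices $a,b,c$ have a common neighbor in a set $D$, selecting $c$ by updates and selecting $a,b$ by the two ends of a query. We keep this plan and its parameters, and replace the array that implements it.

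Their array extends the static construction of Chan, Durocher, Larsen, Morrison, and Wilkinson~\cite{CDLMW14}. Every $a$ and every $b$ has a permutation of $D$ that separates its neighbors from its non-neighbors, in opposite orders on the two sides. The neighbors of $c$ are inserted between the sides, and a query cuts two permutations at their separation points. For minorities they outline a second reduction, which swaps the orders, adds another permutation, inserts the non-neighbors of $c$, and changes the query ranges.

Our observation is that frequencies add over consecutive blocks. If the blocks store the \emph{differences} of a sequence of vectors $f_1,f_2,\dots$, then a run of blocks stores $f_j-f_i$, and we can make this the sum of the adjacency vectors of $a$, $b$ and $c$. We store a difference $\Delta$ in coordinate $d$ as $4+\Delta$ copies of $d$ and $4-\Delta$ copies of $-d$. This makes all blocks equally long, and it makes the minorities of a run exactly the negatives of its modes. Table~\ref{tab:compare} lists what is saved.

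\begin{table}[ht]
\centering
\small
\begin{tabular}{|l|l|l|}
\hline
 & Jin and Xu~\cite{JX22} & Section~\ref{sec:mode}\\
\hline
Pieces of the array & left and right permutations, middle list & one kind of block\\
Order inside a block & dictated by the graph & irrelevant\\
Query endpoints & depend on the degrees of $a,b,c$ & fixed block boundaries\\
Minority queries & a second reduction & the same instance\\
\hline
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:mode}.}
\label{tab:compare}
\end{table}

\paragraph{Subgraph Connectivity and Skyline Points Counting.}
For completeness, we also prove the other two bounds that Jin and Xu single out in their abstract~\cite[Theorems~1.6 and~1.10]{JX22}. The problems are defined in Sections~\ref{sec:subconn} and~\ref{sec:skyline}.

\begin{restatable}{theorem}{subconnThm}
\label{thm:subconn}
Let $\eps>0$. Under Hypothesis~\ref{hypo:clique}, $st$ Subgraph Connectivity has no combinatorial data structure that, after $\poly(m)$ pre-processing time, performs updates in $O(m^{2/3-\eps})$ and queries in $O(m^{1-\eps})$ amortized time.
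\end{restatable}

\begin{restatable}{theorem}{skylineThm}
\label{thm:skyline}
Let $k\ge2$ be an integer and let $\eps>0$. Under Hypothesis~\ref{hypo:oumv}, Dynamic Skyline Points Counting in $\R^{2k-1}$ has no data structure that, after $\poly(n)$ pre-processing time, performs updates and queries in $O(n^{1-1/k-\eps})$ amortized time. This remains true for semi-online updates.
\end{restatable}

For these two theorems we only trim the reductions of~\cite{JX22}. In the first, five layers of vertices replace seven. In the second, we use integer coordinates and follow only the changes in the count. Neither is needed for Theorem~\ref{thm:mode}.

\subsection{Further Related Works}

Recovering a sequence from its differences is a standard device, and Jin and Xu use it for Langerman's problem~\cite[Section~6.3]{JX22}. Representing a number by a complementary pair is also standard. Chan, Vassilevska Williams, and Xu~\cite[Section~6.3]{CVX23} encode integers as frequencies in their reduction from min-plus products to batched range mode. Hardness of static range minority is due to Chan, Durocher, Skala, and Wilkinson~\cite{CDSW15}. Before~\cite{JX22}, Probst Gutenberg, Vassilevska Williams, and Wein~\cite{GVW20} had applied $4$-Clique to partially dynamic shortest paths.

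More recently, Ko~\cite[Appendix~A.3.5]{Ko26} used the permutation encoding to transfer an unconditional lower bound to range mode, and Zhou et al.~\cite{ZBCLPS26} deduced hardness of fully dynamic subtree mode from Theorem~\ref{thm:mode}. The word ``combinatorial'' cannot be dropped from the conclusion of that theorem, since fast matrix multiplication beats the exponent $2/3$ for modes~\cite{SX20,GPVX21}.

\section{Preliminaries}

We work on a word-RAM with logarithmic word size. Amortized update time $t_u$ and query time $t_q$ mean that pre-processing followed by $u$ updates and $q$ queries takes $\poly(n)+O(ut_u+qt_q)$ time in all. Decreasing $\eps$ only strengthens the theorems, so we may assume that it is small.\footnote{No operation in our reductions depends on earlier answers of the data structure. Hence they also accept Monte Carlo data structures, under the randomized forms of the hypotheses. Run $O(\log N)$ independent copies, test every returned value in Section~\ref{sec:mode}, and take majorities elsewhere.}

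Let $G=(V,E)$ be a simple graph on $N$ vertices, given by its adjacency matrix. We write $\Nb_X(v)$ for the set of neighbors of $v$ in $X\subseteq V$. A \emph{$g$-tile} is a triple $(A,B,D)$ of subsets of $V$, not necessarily disjoint, with $|A|=|B|=g$ and $|D|=g^2$. To \emph{search} the tile is to decide whether some $a\in A$, $b\in B$, $c\in V$, $d\in D$ are pairwise adjacent. The usual splitting argument (cf.~\cite{VW18,HKNS15}) lets us work on one tile.

\begin{lemma}
\label{lem:tile}
If, for some constant $0<\delta\le1$, a combinatorial algorithm searches any $g$-tile in $\poly(g)+O(Ng^{4-\delta})$ time, then Hypothesis~\ref{hypo:clique} is false.
\end{lemma}

\begin{proof}
Let the $\poly(g)$ term be $O(g^\gamma)$ with $\gamma\ge2$. Take $g=\lfloor N^{1/\gamma}\rfloor$, which makes this term $O(N)$. Covering $V$ by $\lceil N/g\rceil$ sets of size $g$, and also by $\lceil N/g^2\rceil$ sets of size $g^2$, gives $O(N^3/g^4)$ tiles that together contain every triple $(a,b,d)$. Searching all of them takes $O(N^4/g^{\delta})=O(N^{4-\delta/\gamma})$ time.
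\end{proof}

\section{Lower Bounds under the \texorpdfstring{$4$}{4}-Clique Hypothesis}

For each of the two problems in this section, we search a tile in $N$ phases, one for every vertex $c$.

\subsection{Range Mode and Range Minority}
\label{sec:mode}

\begin{prob}[Dynamic Range Mode and Dynamic Range Minority]
An array of at most $n$ integers changes by insertions and deletions at specified positions. A query specifies a subarray and asks for any one of its modes (respectively, minorities).
\end{prob}

\modeThm*

\begin{proof}
Suppose that either problem has such a data structure, with $\eps\le1/3$. We use it to search a $g$-tile $(A,B,D)$. Write $A=\{a_1,\dots,a_g\}$ and $B=\{b_1,\dots,b_g\}$, and name the vertices of $D$ by the integers $1,\dots,g^2$. For $v\in V$, let $x_v\in\{0,1\}^D$ be the indicator vector of $\Nb_D(v)$.

\medskip\noindent\emph{The array.}
For a vertex $c\in V$, put
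\[
(f_1,\dots,f_{2g})=(-x_{a_1},\ \dots,\ -x_{a_g},\ \ x_{b_1}+x_c,\ \dots,\ x_{b_g}+x_c).
\]
The array for $c$ has $2g-1$ blocks. Block $h$ contains, in any order,
\[
4\pm(f_{h+1}-f_h)(d)\quad\text{copies of the value }\pm d,
\]
for every $d\in D$ and both signs. The differences lie in $[-3,3]$, so every block contains every value $\pm d$, and has length exactly $8g^2$. Only block $g$ depends on $c$, since $x_c$ is absent from or cancels in all other differences.

\medskip\noindent\emph{The queries.}
For $i,j\in[g]$, query the subarray formed by blocks $i,\dots,g+j-1$. The differences telescope to $f_{g+j}-f_i$, so the frequency of $\pm d$ in this subarray is
\begin{equation}
\label{eq:freq}
4(g+j-i)\ \pm\ (x_{a_i}+x_{b_j}+x_c)(d).
\end{equation}
The number $(x_{a_i}+x_{b_j}+x_c)(d)$ lies in $\{0,1,2,3\}$, and equals $3$ exactly when $d$ is a common neighbor of $a_i,b_j,c$. Thus, if $D$ contains a common neighbor, then the absolute value of every mode and of every minority is one. Given the answer $z$, we test whether $a_i,b_j,c,|z|$ are pairwise adjacent. The test succeeds if and only if $a_i,b_j,c$ form a $4$-clique with some vertex of $D$.

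\medskip\noindent\emph{The running time.}
The array has length $n=8g^2(2g-1)$. We pre-process it once, for an arbitrary $c$, in $\poly(g)$ time. Then, for each $c\in V$, we rewrite block $g$, using one deletion and one insertion per entry, and ask the $g^2$ queries. This searches the tile with $O(Ng^2)$ operations of amortized cost $O(g^{2-3\eps})$. By Lemma~\ref{lem:tile} with $\delta=3\eps$, Hypothesis~\ref{hypo:clique} is false.
\end{proof}

\begin{remark}
The proof asks less of the data structure than the theorem does. Updates only overwrite entries in one fixed window of $O(n^{2/3})$ positions, and the queried ranges depend only on $n$. For each query, the data structure may choose whether to return a mode or a minority. It may even return just the frequency of that value: by~\eqref{eq:freq}, a common neighbor exists exactly when this frequency differs from $4(g+j-i)$ by $3$.
\end{remark}

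\subsection{\texorpdfstring{$st$}{st} Subgraph Connectivity}
\label{sec:subconn}

\begin{prob}[$st$ Subgraph Connectivity]
An undirected graph with $m$ edges and two vertices $s,t$ are fixed. An update switches one vertex on or off. A query asks whether some $s$--$t$ path has all its vertices switched on.
\end{prob}

\subconnThm*

\begin{proof}
Suppose such a data structure exists, with $\eps\le1/3$. Given a $g$-tile, form a graph on $s$, $t$ and disjoint copies of $A,D,B$. Join $s$ to all of $A$ and $t$ to all of $B$, and keep the $A$--$D$ and $D$--$B$ edges of $G$. This graph has $O(g^3)$ vertices and edges, so pre-processing takes $\poly(g)$ time. The vertices $s,t$ always stay on.

For each $c\in V$, leave on exactly $\Nb_D(c)$ in layer $D$. Then, for each $a\in\Nb_A(c)$, leave on exactly $a$ in layer $A$ and exactly $\Nb_B(a)\cap\Nb_B(c)$ in layer $B$, and ask a query.

A $4$-clique $a,b,c,d$ with $b\in B$ and $d\in D$ gives the path $s,a,d,b,t$. Conversely, since $a$ is the only vertex of $A$ that is on, a simple $s$--$t$ path must begin with $s,a,d,b$ for some $d\in D$ and $b\in B$. It supplies the edges $ad$ and $db$. The edges $ac,dc,ab,bc$ exist because $a,d,b$ are on. Hence the queries search the tile.

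Each $c$ costs $O(g^2)$ updates and at most $g$ queries. The total time is therefore
\[
\poly(g)+O\bigl(N(g^2\cdot g^{2-3\eps}+g\cdot g^{3-3\eps})\bigr)=\poly(g)+O(Ng^{4-3\eps}),
\]
and Lemma~\ref{lem:tile} applies.
\end{proof}

\section{Skyline Points Counting and the \texorpdfstring{OuMv$_k$}{OuMv-k} Hypothesis}
\label{sec:skyline}

A point $q$ \emph{dominates} a point $p\ne q$ if $q\ge p$ in every coordinate. The \emph{skyline} of a set consists of its undominated points.

\begin{prob}[Dynamic Skyline Points Counting]
A set of at most $n$ points changes by insertions and deletions, and a query asks for the size of its skyline. The updates are \emph{semi-online} if every point arrives together with its deletion time.
\end{prob}

\skylineThm*

\begin{proof}
Suppose such a data structure exists, with $\eps\le1/k$. We first solve OuMv$_k$ for a set $M\subseteq[g]^k$. For every $a\in M$, store permanently the point
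\[
p(a)=(y_1,-y_1,\ \dots,\ y_{k-1},-y_{k-1},\ a_k),\qquad\text{where } y_i=ga_i+a_k .
\]
Two comparable points of this form agree in all the $y_i$, and the $y_i$ determine $a$. So none of them dominates another.

Let $L=g^2+g+1$. For $i\in[k-1]$ and $j\in[g]$, let $q_{i,j}$ have $gj+g$ in coordinate $2i-1$, have $-(gj+1)$ in coordinate $2i$, and have $L$ elsewhere. It dominates $p(a)$ exactly when $gj+1\le y_i\le gj+g$, that is, when $a_i=j$.

Given a query $U_1,\dots,U_k$, insert all $q_{i,j}$ with $i<k$ and $j\notin U_i$. Now $p(a)$ is on the skyline exactly when $a_i\in U_i$ for all $i<k$. Next insert $z_j=(L,\dots,L,j)$ for $j=0,1,\dots,g$ in turn, asking for the count after each insertion. For $j\ge1$, the point $z_j$ replaces $z_{j-1}$ on the skyline, and the only other points it removes are the remaining $p(a)$ with $a_k=j$. Hence $M$ meets $U_1\times\dots\times U_k$ if and only if the count drops at some $j\in U_k$. Finally, delete the inserted points. Their deletion times are known as soon as the query arrives, so the updates are semi-online.

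There are $O(g^k)$ points, and each OuMv$_k$ query uses $O(g)$ operations. Thus pre-processing and $N$ queries take $O(g^\gamma+Ng^{k-k\eps})$ time, for some constant $\gamma\ge k$.

For $M\subseteq[N]^k$, take $g=\lfloor N^{1/\gamma}\rfloor$ and cover $[N]^k$ by $O(N^k/g^k)$ translates of $[g]^k$. Keep one data structure per translate. Answer a query by restricting it to every translate and taking the disjunction of the answers. The total time for $N$ queries is $O(N^{k+1}/g^{k\eps})=O(N^{k+1-k\eps/\gamma})$, contrary to Hypothesis~\ref{hypo:oumv}.
\end{proof}

\end{document}
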